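\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[All resonances of a conical intersection]
{All resonances of a two-level Schr\"odinger operator with a conical intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the whole resonant set of the two-level Schr\"odinger operator with a linear conical intersection. Exact functional relations reduce the problem to one Stokes multiplier, whose asymptotics we compute uniformly in the angular momentum. We obtain a Bohr--Sommerfeld condition valid for all angular momenta, a complete list of the resonances with their positions and widths, the optimal logarithmic resonance free region, and a Weyl law.
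\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the set of all resonances of
$$
P=-h^2\Delta_x+V(x),\qquad V(x)=\begin{pmatrix}x_1&x_2\\x_2&-x_1\end{pmatrix},
$$
acting in $L^2(\R^2,\C^2)$. The eigenvalues $\pm|x|$ of $V$ form a double cone, and $P$ is the standard Born--Oppenheimer model for a level crossing of codimension two \cite{ha}. The upper cone confines and the lower one does not, so the coupling turns the bound states of $P^+=-h^2\Delta+|x|$ into resonances. These are defined as the eigenvalues of $-e^{-2i\theta}h^2\Delta+e^{i\theta}V$, $0<\theta<\pi/3$, whose spectrum is discrete and independent of $\theta$.

N\'ed\'elec \cite{ne96} proved that resonances exist. She used a separation of variables in momentum space, by which $P$ is the direct sum of the operators
$$
P_\nu=\begin{pmatrix}r^2-hD_r&h\nu/r\\ h\nu/r&r^2+hD_r\end{pmatrix},
\qquad \nu\in\Z+\tfrac12,\quad D_r=-i\partial_r,
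$$
on the half-line. The operators $P_\nu$ and $P_{-\nu}$ are unitarily equivalent. We take the following characterization from Fujii\'e, Lasser and N\'ed\'elec, whose $\tilde\nu$ is our $\nu$.

\begin{prop}[{\cite[Proposition 1.1]{fln}}]\label{red}
$E\in\C$ is a resonance of $P$ if and only if, for some $\nu\in\N-\frac12=\{\frac12,\frac32,\dots\}$, the equation $P_\nu u=Eu$ has a solution $u\ne0$ with $u(0+)=0$ and $r^2u(e^{-i\theta}r),\,u'(e^{-i\theta}r)\in L^2(\R^+,\C^2)$ for some $\theta\in\,]0,\pi/3[$.
\end{prop}

We then call $E$ a resonance of $P_\nu$. The paper \cite{fln} is the closest to ours. For \emph{fixed} $\nu$ and $E$ near a positive energy, it gives a Bohr--Sommerfeld condition with remainder $o(1)$ as $h\to0$, and resonances within $o(h)$ of finitely many strings in the $E^{3/2}$-plane. This accounts for $O(h^{-1})$ resonances, whereas $P^+$ has of the order of $h^{-2}$ eigenvalues in a fixed interval.

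Resonances of more general matrix potentials are studied in \cite{ne01,ne03}. For one-dimensional systems, Colin de Verdi\`ere \cite{cdv} constructed Bohr--Sommerfeld phases that are uniform near an avoided crossing, and widths created by crossings are computed in \cite{fmw,afh}. Formal quantization rules of Landau--Zener type for conical intersections appear in the chemical literature \cite{vkou,pmd}. We know of no earlier theorem that lists all resonances of $P$ or gives their widths uniformly in $\nu$.

The dilation $r\mapsto h^{1/3}r$ shows that the problem depends on $E$ and $h$ only through
$$
\lambda=E^{3/2}/h .
$$
The semiclassical limit is the limit $|\lambda|\to\infty$. Put $\mu_c=2/\sqrt{27}$. For $0<\mu\le\mu_c$ let $y_0\le y_1<y_2$ be the positive solutions of $y^2(1-y^2)^2=\mu^2$. The actions of the well and of the barrier are
$$
I(\mu)=\int_{y_0}^{y_1}\sqrt{(1-y^2)^2-\mu^2/y^2}\,dy,\qquad
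J(\mu)=\int_{y_1}^{y_2}\sqrt{\mu^2/y^2-(1-y^2)^2}\,dy,
$$
and they are continued analytically in $\mu$. We set
\begin{equation}\label{defs}
\mu=\frac\nu\lambda,\qquad \delta=\frac\lambda\pi J(\mu),\qquad
B(\zeta)=\frac{\sqrt{2\pi}\,\zeta^{\zeta+1/2}e^{-\zeta}}{\Gamma(1+\zeta)}\quad(|\arg\zeta|<\pi).
\end{equation}
Our first result is a quantization condition without any restriction on $\nu$.

\begin{thm}\label{main1}
There are $\epsilon,\lambda_0,C>0$ such that the following holds for all $h>0$, all $\nu\in\N-\frac12$, and all $\lambda$ with $|\arg\lambda|<\epsilon$, $|\lambda|>\lambda_0$. If $|\lambda|\le\nu/\mu_c$, then $E=(h\lambda)^{2/3}$ is not a resonance of $P_\nu$. If $|\lambda|>\nu/\mu_c$, it is a resonance of $P_\nu$ if and only if
\begin{equation}\label{bs}
B(-i\delta)\,e^{2i\lambda I(\mu)}+1=\rho_\nu(\lambda),
\end{equation}
where $\rho_\nu$ is a holomorphic function with $|\rho_\nu(\lambda)|\le C/|\lambda|$.
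\end{thm}

The second result lists all resonances in the complex plane. Let
\begin{gather*}
A(\mu)=2\big(I(\mu)-\mu I'(\mu)\big),\qquad
g_k=\frac{\sqrt{2\pi}}{k!}\Big(\frac{k+1/2}{e}\Big)^{k+1/2},\\
\Theta(\delta)=\arg\Gamma(1+i\delta)+\delta-\delta\ln\delta-\tfrac\pi4 .
\end{gather*}
One has $\frac43\le A<2$ on $]0,\mu_c]$, see Appendix \ref{app}. Hence for each integer $k\ge0$ there is a unique $\ell=\ell_{k\nu}>\nu/\mu_c$ with
\begin{equation}\label{ell}
\ell\,I(\nu/\ell)=\pi(k+\tfrac12).
\end{equation}
It satisfies $\ell\ge\nu/\mu_c+\pi/2$ and $\ell\asymp k+\nu$.

\begin{thm}\label{main2}
For every $\nu\in\N-\frac12$ there are numbers $\lambda_{k\nu}$, $k=0,1,2,\dots$, independent of $h$, with $-\frac\pi2<\arg\lambda_{k\nu}<0$, such that the resonances of $P_\nu$, repeated according to multiplicity, are exactly
$$
E_{k\nu}=(h\lambda_{k\nu})^{2/3}\quad\text{and}\quad e^{-2\pi i/3}\,\overline{E_{k\nu}},\qquad k=0,1,2,\dots
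$$
They are simple except for at most finitely many pairs $(k,\nu)$. With $\ell=\ell_{k\nu}$, $\mu=\nu/\ell$ and $\delta=\ell J(\mu)/\pi$,
\begin{align}
\re\lambda_{k\nu}&=\ell-\frac{\Theta(\delta)}{A(\mu)}+O\Big(\frac{\ln\ell}{\ell}\Big),\label{real}\\
\im\lambda_{k\nu}&=\frac{g_k\ln(1-e^{-2\pi\delta})}{2A(\mu)}\Big(1+O\Big(\frac{\ln\ell}{\ell}\Big)\Big).\label{imag}
\end{align}
The implied constants are independent of $k$ and $\nu$.
\end{thm}

For $|E|\asymp1$ this gives the real part of $E^{3/2}$ up to $O(h^2|\ln h|)$, and every width up to a \emph{relative} error $O(h|\ln h|)$. Formula \eqref{imag} covers the widths of size $h|\ln h|$ for bounded $\nu$, those of size $h$ for $\nu\asymp h^{-1/2}$, and the exponentially small ones for $\nu\asymp h^{-1}$. It remains valid at the bottom of the radial well, where $k$ is bounded and the factor $g_k$, known from the double well problem \cite{fu}, matters.

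\begin{cor}\label{free}
The resonances of $P$ satisfy $\im\lambda\ge-\frac38\ln\frac{8|\lambda|}{\pi}+o(1)$ as $|\lambda|\to\infty$. For $\nu=\frac12$ equality holds.
\end{cor}

\begin{thm}\label{main3}
Let $N(r)$ be the number of resonances of $P$ in $|E|\le r$, counted with multiplicity. Then, uniformly for $r\ge h^{2/3}$,
$$
N(r)=\frac{r^3}{6h^2}+O\big(r\,h^{-2/3}\big).
$$
\end{thm}

The main term is twice the Weyl term of $P^+$, and there is no term of order $h^{-1}$.

\begin{rem}
For fixed $\nu$ one has $B(-i\delta)\sim\nu\sqrt{\pi/(2\lambda)}\,e^{-i\pi/4}$, so \eqref{bs} contains the quantization condition of \cite{fln}. Theorem \ref{main2} then gives
\begin{equation}\label{fixed}
\lambda_{k\nu}=\frac{3\pi}{16}(8k+4\nu+5)-\frac{3i}8\ln\frac{2\ell}{\pi\nu^2}+O\Big(\frac{\ln^2k}{k}\Big)\qquad(k\to\infty).
\end{equation}
The arXiv version of \cite{fln} has $-4\nu$ in place of $+4\nu$. This comes from the expansion $I=\frac23+\frac\pi2\mu+\dots$ used there. Since $I$ is decreasing, the linear term must be $-\frac\pi2\mu$.

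We do not decide whether the finitely many exceptional resonances in Theorem \ref{main2} are simple. They lie in a disc $|E|\le Ch^{2/3}$.
\end{rem}

The proof uses neither a normal form at the crossing nor a connection formula at the origin. In \S\ref{s:jost} we show that, because $2\nu$ is odd, the Jost function is a factor of $1+T$, where $T$ is a Stokes multiplier. Relations of this kind go back to Sibuya \cite{si} and Voros \cite{vo}; see also \cite{ddt}. In \S\ref{s:wkb} we apply the complex WKB method on explicit paths. In \S\ref{s:crit} we let $\nu$ be complex, and the maximum principle carries the WKB formula into the range where two turning points merge. In \S\ref{s:loc} we solve $T=-1$ and show by the argument principle that no resonance has been missed. The bottom of the well is treated in \S\ref{s:bot}, and \S\ref{s:main} completes the proofs. Appendix \ref{app} collects the properties of the actions.

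\section{Jost solutions and functional relations}\label{s:jost}

From now on $h=1$. We write $x$ for $r$ and put $v={}^t(u_1,iu_2)$. Then $P_\nu u=Eu$ becomes
\begin{equation}\label{sys}
v'=\Big(i(x^2-E)\sigma_3+\frac\nu x\sigma_1\Big)v,\qquad
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\end{equation}
on the universal cover of $\C\setminus\{0\}$. Up to scaling, this is the Flaschka--Newell system \cite{fn} at a double zero of a Painlev\'e II transcendent. The Wronskian $\W(u,v)=u_1v_2-u_2v_1$ of two solutions is constant.

\subsection{Jost solutions}
Let $\varphi=x^3/3-Ex$, and let $e_1,e_2$ be the standard basis of $\C^2$. By the standard theory of irregular singular points \cite{wa,fikn}, for each $j\in\Z$ there is a unique solution $f_j$ with
$$
f_j=e^{-i\varphi}(e_2+o(1))\quad(j\text{ even}),\qquad f_j=e^{i\varphi}(e_1+o(1))\quad(j\text{ odd})
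$$
as $x\to\infty$ in closed subsectors of $|\arg x-(2j-1)\frac\pi6|<\frac\pi2$. It is entire in $(E,\nu)\in\C^2$, and it spans the solutions that decay in $(j-1)\frac\pi3<\arg x<j\frac\pi3$. We have $\W(f_j,f_{j+1})=(-1)^{j+1}$. With $\omega=e^{2\pi i/3}$, uniqueness gives
\begin{equation}\label{sym}
\begin{gathered}
f_{j+1}(x;E,\nu)=\sigma_1f_j(e^{-i\pi/3}x;\bar\omega E,\nu),\qquad
f_{1-j}(x;\bar E,\bar\nu)=\sigma_1\overline{f_j(\bar x;E,\nu)},\\
f_j(x;E,-\nu)=(-1)^{j+1}\sigma_3f_j(x;E,\nu).
\end{gathered}
\end{equation}
Define
$$
t_+=\W(f_0,f_2),\qquad t_-=\W(f_{-1},f_1),\qquad \tau=\W(f_{-1},f_2),\qquad T=-e^{-i\pi\nu}t_+ .
$$
By \eqref{sym}, $t_\pm$ are odd and $\tau$ is even in $\nu$. The Pl\"ucker identity for $f_{-1},f_0,f_1,f_2$ and \eqref{sym} give
\begin{equation}\label{unit}
t_+t_-=1-\tau,\qquad t_-(E,\nu)=\overline{t_+(\bar E,\bar\nu)}.
\end{equation}
In particular $|T|^2=1-\tau$ for real $E$ and $\nu$.

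In the rest of this section $\nu\in\N-\frac12$. Let $u_0\sim x^\nu\,{}^t(1,1)$ be the solution vanishing at $0$, and let $D_j(E)=\W(u_0,f_j)$. By Proposition \ref{red}, the resonances of $P_\nu$ are the zeros of the entire function $D_0$. We take the order of the zero as the multiplicity, and count it twice in $N(r)$ because of $P_{-\nu}$. The Green function of the dilated operator is $1/D_0$ times an entire function of $E$, so a simple zero is an algebraically simple eigenvalue.

From \eqref{sym} we get $D_{j+1}(E)=-e^{i\pi\nu/3}D_j(\bar\omega E)$ and $\overline{D_0(\bar E)}=-D_1(E)$. Hence
\begin{equation}\label{symD}
D_2(E)=e^{2\pi i\nu/3}D_0(\omega E),\qquad \overline{D_0(E)}=e^{i\pi\nu/3}D_0(\bar\omega\bar E).
\end{equation}
The map $E\mapsto\bar\omega\bar E$ is the reflection in the line through $e^{-i\pi/3}$ and $0$.

\begin{lem}\label{apriori}
The zeros of $D_0$ lie in $-\frac{2\pi}3<\arg E<0$, and none has $\arg E=-\frac\pi3$. Moreover $|D_0(E)|\le C_\nu\exp(C_\nu|E|^{3/2})$.
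\end{lem}

\begin{proof}
For $x>0$ every solution satisfies $(|v_1|^2-|v_2|^2)'=2\im E\,|v|^2$. If $\im E\ge0$, then $|v_1|\ge|v_2|$ for $v=u_0$, while $|v_1|<|v_2|$ for $v=f_0$ and large $x$. Thus $D_0(E)\ne0$, and \eqref{symD} gives the sector.

Put $x=e^{-i\pi/6}s$, $z=e^{i\pi/3}E$ and $G=e^{i\pi\nu/6}e^{-i\varphi}u_0$. Then $G\sim s^\nu\,{}^t(1,1)$ at $0$, and
$$
G_1'=\frac\nu sG_2,\qquad G_2'=\frac\nu sG_1-2(s^2-z)G_2 .
$$
We have $(|G|^2)'\le(2\nu/s+4|z|)|G|^2$ for all $s>0$. For $s^2\ge1+2|z|$ we also have
$$
(|G|^2)'\le4\nu s^{-1}|G_1||G_2|-2s^2|G_2|^2\le2\nu^2s^{-4}|G|^2 .
$$
This bounds $G$, and hence $|D_0|=\lim_{s\to\infty}|G_1|$, as claimed. For real $z$ both components of $G$ stay positive, so $G_1$ increases and $D_0\ne0$.
\end{proof}

\subsection{Functional relations}

\begin{prop}\label{func}
For $\nu\in\N-\frac12$ there is a polynomial $p(E)$ of degree $2\nu$ such that
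\begin{equation}\label{fr}
1+T=p\,D_0D_2,\qquad \tau=p\,D_2^2 .
\end{equation}
It has no zero with $|E|^{3/2}\ge(\nu+\frac12)/\mu_c$.
\end{prop}

\begin{proof}
Let $b_j={}^t(1,(-1)^{j+1})$, so that $\sigma_3b_j=b_{j+1}$ and $\sigma_1b_j=(-1)^{j+1}b_j$. The Frobenius solutions have the form
$$
u_0=x^\nu\sum_{j\ge0}a_jx^jb_{j+1},\qquad
\hat u=x^{-\nu}\sum_{j\ge0}c_jx^jb_j+\kappa\,u_0\ln x,
$$
with $a_0=1$ and $c_0=-\frac12$, so that $\W(u_0,\hat u)=1$. Substitution in \eqref{sys} gives
$$
d_jc_j+\kappa\,a_{j-2\nu}=i(c_{j-3}-Ec_{j-1}),\qquad
d_j=\begin{cases}j,&j\text{ even},\\ j-2\nu,&j\text{ odd},\end{cases}
$$
where coefficients with negative index vanish. Since $d_{2\nu}=0$, the equation for $j=2\nu$ determines $\kappa$. For $j<2\nu$ the polynomials $p_j=i^jd_1\cdots d_jc_j/c_0$ satisfy
$$
p_0=1,\qquad p_j=Ep_{j-1}+d_{j-1}d_{j-2}\,p_{j-3},
$$
and $\kappa$ is a non-zero constant times the next term $p_{2\nu}$ of this recursion. For $3\le j\le2\nu$ we have $|d_{j-1}|+|d_{j-2}|\le2\nu+1$, hence $|d_{j-1}d_{j-2}|\le(\nu+\frac12)^2$. If $|E|^3\ge\frac{27}4(\nu+\frac12)^2$, induction gives $|p_j|\ge\frac23|E||p_{j-1}|$, so $\kappa\ne0$.

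Now let $\Pi v(x)=\sigma_1v(e^{-i\pi}x)$. By \eqref{sym}, $\Pi f_j=f_{j+3}$. Since $e^{i\pi\nu}=-e^{-i\pi\nu}$, the series show that $\Pi u_0=e^{-i\pi\nu}u_0$ and $\Pi\hat u=e^{-i\pi\nu}(\hat u-i\pi\kappa u_0)$. Therefore
$$
f_{j+3}=e^{-i\pi\nu}(f_j-i\pi\kappa D_ju_0),\qquad D_{j+3}=e^{-i\pi\nu}D_j .
$$
Take the Wronskian with $f_2$. For $j=0$ we obtain $-1=T+i\pi e^{-i\pi\nu}\kappa D_0D_2$, and for $j=-1$ we obtain $\tau=i\pi\kappa D_{-1}D_2$. This is \eqref{fr} with $p=-i\pi e^{-i\pi\nu}\kappa$.
\end{proof}

By Lemma \ref{apriori} and \eqref{symD}, $D_2$ has no zero with $|\arg E|\le2\pi/3$. In that sector the solutions of $T=-1$ are therefore the resonances and the zeros of $p$.

\section{WKB estimates on explicit paths}\label{s:wkb}

In this section and the next, $\nu=\lambda\mu$ may be complex. Put $x=\lambda^{1/3}y$, $m=\mu^2$, $m_c=\mu_c^2=\frac4{27}$ and $U=y^3-y$. Then \eqref{sys} reads
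$$
y\frac{dv}{dy}=\lambda(iU\sigma_3+\mu\sigma_1)v .
$$
Along a path $y(s)$ we define $\Phi$, $\xi$ and $\vartheta$ continuously by
$$
\Phi^2=m-U^2,\qquad \xi'=\Phi\,y'/y,\qquad \cos\vartheta=iU/\Phi,\qquad\sin\vartheta=\mu/\Phi .
$$
Thus $e^{2i\vartheta}=(U+\mu)/(U-\mu)$. If $\mathcal R$ is the rotation matrix with angle $\vartheta/2$, then $iU\sigma_3+\mu\sigma_1=\Phi\,\mathcal R\sigma_3\mathcal R^{-1}$. We need four paths:
\begin{itemize}
\item $\gamma_1$: $y=3^{-1/2}+is$, $s\in\R$;
\item $\gamma_2$: $y=\sqrt w$ with $w=1+se^{3\pi i/4}$, $s\in\R$;
\item $\gamma_3$: $y=is$, $s>0$;
\item $\gamma_4$: the segment $]0,1]$, followed by $\gamma_2$ run backwards from $s=0$.
\end{itemize}
For small $|\arg\lambda|$, $\gamma_1$ joins the decay sectors of $f_{-1}$ and $f_2$, and $\gamma_2$ joins those of $f_0$ and $f_2$. The paths $\gamma_3$ and $\gamma_4$ join the origin to those of $f_2$ and $f_0$.

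A path is \emph{admissible} if $\re(\lambda\xi')\ge c|\lambda\xi'|>0$ along it, for some $c>0$ and some branch of $\Phi$. At the ends of our paths $\arg(\xi')^2$ has limits, and for small $|\arg\lambda|$ these stay away from $\pm\pi$ in all cases below. So on a smooth path it suffices to check that $(\lambda\xi')^2\notin\,]-\infty,0]$. Admissibility is an open condition on $(\arg\lambda,\mu)$, and $c$ is locally uniform.

The following is the usual WKB estimate, compare \cite{gg} and \cite[\S3]{fln}.

\begin{lem}\label{wkb}
Let $(\arg\lambda,\mu)$ range over a compact set on which one of the paths is admissible. For large $|\lambda|$ there is a solution $v=e^{\lambda\xi}\,\mathcal R\;{}^t(\alpha,\beta)$ such that $(\alpha,\beta)\to(1,0)$ at the initial end, $\alpha$ has a limit $\alpha_\infty$ at the final end, and along the path
$$
\alpha=1+O(|m|/|\lambda|),\qquad \beta=O(|\mu|/|\lambda|).
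$$
\end{lem}

\begin{proof}
The system becomes $\alpha'=\frac12\vartheta'\beta$, $\beta'=-2\lambda\xi'\beta-\frac12\vartheta'\alpha$. Integrating from the initial end,
$$
\beta(s)=-\tfrac12\int^se^{2\lambda(\xi(t)-\xi(s))}\vartheta'\alpha\,dt,\qquad
\alpha(s)=1+\tfrac12\int^s\vartheta'\beta\,dt .
$$
From $\vartheta'=-i\mu U'/\Phi^2$ we get $\int|\vartheta'|\le C|\mu|$ and $|\vartheta'|\le C|\mu||\xi'|$. The exponential is at most $\exp(-2c|\lambda|\int_t^s|\xi'|)$ in modulus, so $\sup|\beta|\le C|\mu/\lambda|\sup|\alpha|$. The resulting equation for $\alpha$ is a contraction with norm $O(|m|/|\lambda|)$.
\end{proof}

\begin{lem}\label{adm}
Let $\lambda>0$. Then $\gamma_1$ is admissible for $|m|<m_c$, and $\gamma_2$ is admissible for $0<|m|<\frac14$, $\im m\ge0$.
\end{lem}

\begin{proof}
On $\gamma_1$ we have $(\xi')^2=(1-y^2)^2-m/y^2$. If this equals $-\varrho\le0$, then $m=y^2((1-y^2)^2+\varrho)$. Now $1-y^2=\frac23+s^2-\frac{2}{\sqrt3}is$ has argument less than $\pi/4$ in modulus. Hence $|m|\ge|U|^2\ge m_c$, and the last inequality is strict for $s\ne0$.

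On $\gamma_2$ we have $4(\xi')^2=(s^2w-im)/w^2$. If this equals $-\varrho\le0$, then $im=w(s^2+\varrho w)$. Always $|w|\ge2^{-1/2}$ and $|\arg w|<\frac{3\pi}4$, so $|m|\ge s^2/2$. Thus $|m|<\frac14$ forces $s^2<\frac12$, and then $|\arg w|<\frac\pi4$. It follows that $m=0$ or $\re(im)>0$, and both are excluded.
\end{proof}

Let $K(\mu)=I(\mu)+\frac\pi2\mu$, see Appendix \ref{app}.

\begin{prop}\label{periods}
{\rm(i)} $J$ is holomorphic in $|m|<m_c$. For each $m_2<m_c$ there is $\epsilon>0$ such that, for $|m|\le m_2$, $|\arg\lambda|\le\epsilon$ and large $|\lambda|$,
$$
\tau=e^{-2\lambda J}\big(1+O(|m|/|\lambda|)\big).
$$
{\rm(ii)} $K$ continues holomorphically to a neighbourhood of $\{0<|\mu|<\frac12,\ 0\le\arg\mu\le\frac\pi2\}$. For $\mu$ near a compact subset of this set, small $|\arg\lambda|$ and large $|\lambda|$,
$$
t_+=-e^{2i\lambda K}\big(1+O(1/|\lambda|)\big).
$$
\end{prop}

\begin{proof}
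We use the functions $\Phi_0$ and $Z$ of Appendix \ref{app}.

(i) On $\gamma_1$ take $\Phi=iU\sqrt{1-m/U^2}$ and $\xi=i(y^3/3-y)+\int_{-i\infty}^y(\Phi-iU)\,dy/y$. Since $|\mu/U|<1$, we can let $\vartheta$ tend to $0$ at both ends. The solution of Lemma \ref{wkb} is then $f_{-1}$. Evaluating its Wronskian with $f_2$ at the final end,
$$
\tau=\alpha_\infty\exp\Big(\lambda\int_{\gamma_1}(\Phi-iU)\frac{dy}y\Big).
$$
The integral is holomorphic in $|m|<m_c$. For $0<m<m_c$ we have $\Phi=\Phi_0$, and pushing $\gamma_1$ onto the cut $[y_1,y_2]$ gives the value $-2J$.

(ii) First let $0<\mu<\mu_c$. The path $\gamma_2$ crosses the cut at $y=1$. The admissible branch is $-\Phi_0$ for $s<0$ and $\Phi_0$ for $s>0$. Take $\xi=-Z$ for $s<0$. Then $\xi=Z-2Z(y_2)=Z+2iK$ for $s>0$. The only zero of $U^2-m$ to the right of $\gamma_2$ is $y_2$, which is a pole of $e^{2i\vartheta}$. So $\vartheta$ increases by $\pi$, and we let it go from $-\pi$ to $0$. The solution of Lemma \ref{wkb} is $-f_0$, and $t_+=-\alpha_\infty e^{2i\lambda K}$.

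As $\mu$ moves in the admissible set, the regularized integral of $\Phi\,dy/y$ over $\gamma_2$ is holomorphic and the limits of $\vartheta$ do not change. The formula therefore persists.
\end{proof}

\section{The Stokes multiplier near the critical point}\label{s:crit}

As $m\to0$, the turning points $y_1$ and $y_2$ pinch $\gamma_2$. By Stirling's formula, in $|\arg\zeta|\le\frac{3\pi}4$,
\begin{equation}\label{stir}
\begin{gathered}
\ln B(\zeta)=O(1/|\zeta|)\quad(\zeta\to\infty),\qquad B(\zeta)=\sqrt{2\pi\zeta}\,\big(1+O(|\zeta\ln\zeta|)\big)\quad(\zeta\to0),\\
\zeta B'(\zeta)/B(\zeta)=O(1).
\end{gathered}
\end{equation}
For $\delta>0$ we have $|B(-i\delta)|^2=1-e^{-2\pi\delta}$ and $\im\ln B(-i\delta)=\Theta(\delta)=O(1/(1+\delta))$.

\begin{prop}\label{stokes}
There are $m_1,\epsilon,\lambda_0>0$ such that, uniformly for $\nu>0$, $|\arg\lambda|\le\epsilon$ and $|\lambda|\ge\lambda_0$,
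$$
T=e^{2i\lambda I(\mu)}\big(1+O(1/|\lambda|)\big)\times
\begin{cases}B(-i\delta)&\text{if }|m|\le m_1,\\ 1&\text{if }m_1/2\le|m|\le1/5.\end{cases}
$$
\end{prop}

The zeros of $t_+t_-=1-\tau$ are known from Proposition \ref{periods}(i). The next lemma decides to which factor they belong.

\begin{lem}\label{nonzero}
If $m_1$ is small and $|\lambda|$ is large, then $t_+\ne0$ whenever $0<|m|\le m_1$, $|\arg\lambda|\le\frac\pi{16}$ and $|\arg(-i\lambda^2m)|\le\frac\pi8$.
\end{lem}

\begin{proof}
On $\gamma_2$ the system is $v'=(a\sigma_3+b\sigma_1)v$ with $a=\lambda s/(2y)$ and $b=\nu e^{3\pi i/4}/(2w)$. Eliminating $v_2$ gives
$$
-(wv_1')'+q\,v_1=0,\qquad q=\frac{\lambda^2s^2}4+\frac\lambda2(sy)'-\frac{i\lambda^2m}{4w}.
$$
If $t_+=0$, then $v=f_0$ decays exponentially at both ends, $v_1\not\equiv0$, and
$$
\int_\R\big(w|v_1'|^2+q|v_1|^2\big)\,ds=0 .
$$
Now $\re(e^{-i\pi/4}w)=2^{-1/2}$. For $|s|\le s_0$, with $s_0$ a small absolute constant, the terms of $q$ have arguments in $]-\frac\pi4,\frac\pi4[$. For $|s|\ge s_0$, the first term dominates the other two, which are $O((|\lambda|+m_1|\lambda|^2)s^2)$. Hence $\re(e^{-i\pi/4}q)>0$ everywhere, a contradiction.
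\end{proof}

\begin{proof}[Proof of Proposition \ref{stokes}]
We choose first $m_1$ small, then $\epsilon$ small, then $\lambda_0$ large. Since $2\lambda K-\pi\nu=2\lambda I$, the second case is Proposition \ref{periods}(ii).

For the first case we regard $\lambda$ and $m$, $|m|\le m_1$, as independent complex variables. By Proposition \ref{periods}(i) and Lemma \ref{actions}, $\tau=e^{-2\pi\tilde\delta}$ with a holomorphic function
\begin{equation}\label{dtilde}
\tilde\delta=\delta\big(1+O(|\lambda|^{-2})\big),\qquad \delta=\tfrac14\lambda m\,(1+O(|m|)).
\end{equation}
The function $K_0=K-\frac J{2\pi}\ln m$ is holomorphic at $m=0$, also by Lemma \ref{actions}. With $\zeta=-i\tilde\delta$ we define
$$
H(\lambda,m)=-\frac{t_+}{\mu}\,\frac{\Gamma(1+\zeta)}{\sqrt{2\pi}}\Big(\frac\zeta m\Big)^{-\zeta-1/2}e^{\zeta-2i\lambda K_0}.
$$
Here $t_+/\mu$ is an entire function of $m$. The quotient $\zeta/m$ is close to $-i\lambda/4$, and we take its principal power.

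We claim that $H$ is holomorphic. The Gamma factor has poles where $\tilde\delta=-ij$, $j\ge1$. There $t_+t_-=1-e^{-2\pi\tilde\delta}$ vanishes to the order of the pole. By \eqref{dtilde}, $(\bar\lambda,\bar m)$ satisfies the hypotheses of Lemma \ref{nonzero}, so $t_-\ne0$ by \eqref{unit}. Thus the zero belongs to $t_+$ and cancels the pole.

For $-2\epsilon\le\arg m\le\pi$ the definition can be rewritten as
\begin{equation}\label{H}
H=-t_+\,e^{-2i\lambda K}\,B(-i\tilde\delta)^{-1}\,e^{i(\delta-\tilde\delta)\ln m},
\end{equation}
and the last factor is $1+O(1/|\lambda|)$. On the half circle $|m|=m_1$, $\im m\ge0$, Proposition \ref{periods}(ii) and \eqref{stir} give $H=1+O(1/|\lambda|)$.

For $\lambda,m>0$, \eqref{unit} and \eqref{H} show that $|H|=1$. By analytic continuation,
$$
H(\lambda,m)\,\overline{H(\bar\lambda,\bar m)}=1 .
$$
So $H=1+O(1/|\lambda|)$ on the other half circle too, and by the maximum principle on the whole disc.

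For $\nu>0$ we have $|\arg m|\le2\epsilon$. By \eqref{stir} and \eqref{dtilde} we may replace $B(-i\tilde\delta)$ by $B(-i\delta)$ in \eqref{H}. This proves the first case.
\end{proof}

\section{Location of the resonances}\label{s:loc}

From now on $\nu\in\N-\frac12$ again.

\subsection{Solutions of $T=-1$}
Note that $\mu_c<\frac25<5^{-1/2}$, and consider the convex set
$$
\Omega_\nu=\big\{\lambda;\ |\arg\lambda|<\epsilon,\ \re\lambda>\max(\lambda_0,\tfrac52\nu)\big\}.
$$
After decreasing $\epsilon$ and increasing $\lambda_0$, each of its points is the centre of a disc of radius $c|\lambda|$ on which one case of Proposition \ref{stokes} applies. Hence $T=e^{iF}$ in $\Omega_\nu$, with
\begin{equation}\label{F}
F=2\lambda I(\nu/\lambda)-i\ln B(-i\delta)+O(1/|\lambda|).
\end{equation}
The second term is $O(1/|\lambda|)$ for $m_1/2\le|m|\le m_1$, and it is omitted for $|m|>m_1$. By \eqref{stir}, Lemma \ref{actions} and Cauchy's inequalities,
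\begin{equation}\label{dF}
F'=A(\mu)+O(1/|\lambda|),\qquad F''=O\big(|m\ln m|/|\lambda|+|\lambda|^{-2}\big).
\end{equation}
We can assume $\re F'\ge1$ in $\Omega_\nu$. Then $F$ is injective there.

\begin{prop}\label{exist}
There is $\ell_0$ such that, if $\ell=\ell_{k\nu}\ge\ell_0$, the equation $F=(2k+1)\pi$ has a unique solution $\lambda_{k\nu}\in\Omega_\nu$. It is a simple zero of $D_0$, and $|\lambda_{k\nu}|>(\nu+\frac12)/\mu_c$. With $\mu$ and $\delta$ evaluated at $\ell$,
\begin{equation}\label{sol}
\lambda_{k\nu}=\lambda_*+\frac{i\ln(1-\tau(\lambda_*))}{2A(\mu)}\big(1+O(1/\ell)\big),\qquad
\lambda_*=\ell-\frac{\Theta(\delta)}{A(\mu)}+O(1/\ell),
\end{equation}
where $\lambda_*$ is real. Moreover \eqref{real} holds and $\im\lambda_{k\nu}=O(\ln\ell)$.
\end{prop}

\begin{proof}
By \eqref{ell} and \eqref{F}, $\re F(\ell)=(2k+1)\pi+\Theta(\delta)+O(1/\ell)$. So \eqref{dF} gives a real $\lambda_*$ as in \eqref{sol} with $\re F(\lambda_*)=(2k+1)\pi$. Put
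$$
b=\im F(\lambda_*)=-\ln|T(\lambda_*)|=-\tfrac12\ln(1-\tau(\lambda_*)).
$$
If $\delta\ge1$, then $b=O(1)$. If $\delta\le1$, then $m=O(1/\ell)$, and $b=O(\ln\ell)$ because $\delta\asymp\nu^2/\ell$. In both cases $bF''=O(1/\ell)$ on the disc $|\lambda-\lambda_*|\le2|b|$. On this disc, therefore,
$$
F(\lambda)-(2k+1)\pi=ib+(\lambda-\lambda_*)\big(A(\mu)+O(1/\ell)\big).
$$
Rouch\'e's theorem gives a solution satisfying \eqref{sol}, and \eqref{real} follows.

If $\ell\le2\nu/\mu_c$, then $\Theta(\delta)=O(1/\ell)$, and $\ell-\nu/\mu_c\ge\pi/2>1/(2\mu_c)$. Otherwise $\ell-\nu/\mu_c\ge\ell/2$. In both cases $|\lambda_{k\nu}|>(\nu+\frac12)/\mu_c$ for large $\ell$. Thus $pD_2\ne0$ at $\lambda_{k\nu}$, and by \eqref{fr} this simple zero of $1+T$ is a simple zero of $D_0$.
\end{proof}

\subsection{Absence of other resonances}
Let $k_0(\nu)$ be the number of $k\ge0$ with $\ell_{k\nu}<\ell_0$. It is finite, and it vanishes for all large $\nu$.

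\begin{prop}\label{complete}
Besides the zeros given by Proposition \ref{exist}, $D_0$ has exactly $k_0(\nu)$ zeros in $-\frac\pi3<\arg E<0$, counted with multiplicity.
\end{prop}

\begin{proof}
We fix $\nu$ and let $E\to\infty$; no uniformity in $\nu$ is needed. In a sector $|\arg E|\le\epsilon_1$, Propositions \ref{periods} and \ref{stokes} give $\tau\to1$ and $T/T_0\to1$, where
$$
T_0=\nu\sqrt{\frac\pi{2\lambda}}\,\exp i\Big(\frac43\lambda-\pi\nu-\frac\pi4\Big).
$$
By \eqref{fr}, $E^\nu D_2$ tends to a constant $c_*\ne0$ in this sector, and $D_0=(1+T)D_2/\tau$. So $Q=E^\nu D_0/c_*$ satisfies
\begin{equation}\label{Q}
Q=(1+T)(1+o(1)),\qquad|\arg E|\le\epsilon_1 .
\end{equation}

We extend this to all directions. The function $Q$ is bounded on the ray $\arg E=\epsilon_1/2$ and, by \eqref{symD}, on $\arg E=2\pi/3$. It has order at most $3/2$ by Lemma \ref{apriori}, and the angle between the rays is less than $2\pi/3$. By the Phragm\'en--Lindel\"of theorem it is bounded between them. By reflection it is bounded up to $\arg E=\frac{4\pi}3-\frac{\epsilon_1}2$. Since $Q\to1$ for $\epsilon_1/2\le\arg E\le\epsilon_1$, Vitali's theorem applied to the dilates of $Q$ gives
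$$
Q\to1\quad\text{uniformly for }\epsilon_1\le\arg E\le2\pi/3 .
$$
Likewise $Q/T_0\to1$ for $-\epsilon_1\le\arg E\le-\epsilon_1/2$, and $|Q/T_0|$ is invariant under reflection in $\arg E=-\pi/3$. The same two theorems give
$$
Q/T_0\to1\quad\text{uniformly for }-\pi/3\le\arg E\le-\epsilon_1 .
$$

Let $j$ be a large integer and $R_j=\frac{3\pi}4(2j+\nu+\frac14)$. We follow the circle $|\lambda|=R_j$ from $\arg E=-\pi/3$ to $\arg E=2\pi/3$. The continuous argument
$$
\arg T_0=\tfrac43\re\lambda-\pi\nu-\tfrac\pi4-\tfrac12\arg\lambda
$$
starts at $-\pi\nu$. It equals $2\pi j+o(1)$ on the arc near the positive axis where $|\im\lambda|\le\ln R_j$. Before that arc $|T_0|$ is large, so $Q=T_0(1+o(1))$. On that arc $Q$ has argument $o(1)$ modulo $2\pi$, by \eqref{Q}. After it $Q=1+o(1)$.

Thus $\arg Q$ increases by $2\pi j+\pi\nu+o(1)$, and $\arg D_0$ by $2\pi j+o(1)$. By \eqref{symD} the other half circle contributes the same. So $D_0$ has $2j$ zeros in the disc, and by Lemma \ref{apriori} exactly $j$ of them have $-\pi/3<\arg E<0$.

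On the other hand, Proposition \ref{exist} gives $|\lambda_{k\nu}|=\frac{3\pi}4(2k+\nu+\frac54)+o(1)$ as $k\to\infty$. The zeros $\lambda_{k\nu}$ in the disc are therefore those with $k_0(\nu)\le k<j$. This leaves $k_0(\nu)$ others.
\end{proof}

We label these remaining zeros $\lambda_{k\nu}$, $0\le k<k_0(\nu)$, in any order.

\section{The bottom of the well}\label{s:bot}

By \eqref{sol}, the widths are governed by $\tau$. Proposition \ref{periods}(i) fails as $m\to m_c$, where $y_0$ and $y_1$ pinch $\gamma_1$. We use the maximum principle a second time. Let $\nu$ be large, and take $\eta=m_c-m$ as the variable, with $\lambda=\nu/\mu$. Put
$$
n=\lambda I(\mu)/\pi,\qquad \tilde n=F/(2\pi)=n+O(1/\nu).
$$
Near $\eta=0$ the function $n/(\nu\eta)$ is holomorphic, independent of $\nu$, and positive at $0$.

\begin{prop}\label{bottom}
There is $\eta_0>0$ such that, uniformly for $0<\eta\le\eta_0$,
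$$
\tau=\frac{\sqrt{2\pi}\,n^ne^{-n}}{\Gamma(\tilde n+\frac12)}\;e^{-2\lambda J}\Big(1+O\Big(\frac{\ln\nu}\nu\Big)\Big).
$$
\end{prop}

\begin{proof}
Consider, in the disc $|\eta|\le\eta_0$,
$$
H_1=(2\pi)^{-1/2}\,\tau\,\Gamma(\tilde n+\tfrac12)\exp(2\lambda J-n\ln n+n).
$$
The exponent is holomorphic by Lemma \ref{actions}. The poles of the Gamma factor are simple and lie where $F=-\pi,-3\pi,\dots$. At these points $T=-1$, and $D_0\ne0$ by Proposition \ref{complete}. Hence $\tau=(1+T)D_2/D_0$ vanishes there, and $H_1$ is holomorphic. It suffices to show $H_1=1+O(\ln\nu/\nu)$ for $|\eta|=\eta_0$. We work in the annulus $\eta_0/2\le|\eta|\le\eta_0$.

\emph{The sector $|\arg\eta|\le3\pi/4$.} On $\gamma_1$,
$$
(\lambda\xi')^2=\lambda^2y^{-2}(U^2-m),\qquad U^2-m=\eta+\tfrac43s^2+O(s^3).
$$
For $|s|\le s_0$, with $s_0$ and $\eta_0$ small, this avoids $]-\infty,0]$. For $|s|\ge s_0$ it does so at $\eta=0$, by the proof of Lemma \ref{adm}, and hence for small $\eta_0$. So $\gamma_1$ is admissible, and the proof of Proposition \ref{periods}(i) gives
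\begin{equation}\label{left}
\tau=e^{-2\lambda J}(1+O(1/\nu)).
\end{equation}
Stirling's formula and $\tilde n-n=O(1/\nu)$ give the estimate for $H_1$.

\emph{The sector $\pi/2\le\arg\eta\le3\pi/2$.} Here $\gamma_3$ and $\gamma_4$ are admissible. Indeed, on $\gamma_3$ we have $U^2\le0$, and on $]0,1]$ we have $0\le U^2\le m_c$ while $m\notin\,]0,m_c]$. So $\lambda\Phi=\nu\sqrt{1-U^2/m}$ has positive real part on both. It equals $\nu$ at $y=1$, and on the rest of $\gamma_4$ we use Lemma \ref{adm} near $m=m_c$.

Normalize $\xi=\mu\ln y+o(1)$ and $\vartheta\to\pi/2$ at $y=0$. Lemma \ref{wkb} then gives the same multiple of $u_0$ on both paths. Taking the Wronskians at the final ends,
$$
D_2/D_0=\pm e^{\nu\psi(\eta)}(1+O(1/\nu)),
$$
where the sign and the holomorphic function $\psi$ do not depend on $\nu$.

For $\pi/2\le\arg\eta\le3\pi/4$ the multiplier $T=e^{2\pi i\tilde n}$ is exponentially small and \eqref{left} holds. Thus $\pm e^{\nu(\psi+2J/\mu)}\to1$ there as $\nu\to\infty$ in $\N-\frac12$. This forces $\psi+2J/\mu$ to be a constant in $2\pi i\Z$, and $\pm e^{\nu\psi}=e^{-2\lambda J}$. By analytic continuation this identity holds in the whole sector, so that
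$$
\tau=(1+T)\,e^{-2\lambda J}(1+O(1/\nu)).
$$
Finally, the reflection formula and Stirling's formula give, with $\ln n=\ln(-n)+i\pi$,
$$
(1+T)\,\Gamma(\tilde n+\tfrac12)=\frac{2\pi e^{i\pi\tilde n}}{\Gamma(\frac12-\tilde n)}
=\sqrt{2\pi}\,e^{n\ln n-n}\Big(1+O\Big(\frac{\ln\nu}\nu\Big)\Big).
$$
This is the estimate for $H_1$ on the remaining arc.
\end{proof}

\section{Proof of the main results}\label{s:main}

\subsection{Quantization condition}

\begin{proof}[Proof of Theorem \ref{main1}]
By Propositions \ref{exist} and \ref{complete}, each resonance with $|\arg\lambda|<\epsilon$ and large $|\lambda|$ satisfies $|\lambda|>\nu/\mu_c$ and $T=-1$.

Conversely, suppose that $T=-1$ and $|\lambda|>\nu/\mu_c$. For small $\epsilon$ and large $|\lambda|$ we have $\lambda\in\Omega_\nu$, and $F\in(2\Z+1)\pi$. Assume that $|\lambda|<(\nu+\frac12)/\mu_c$. Then $F=2\lambda I+O(1/\nu)$ near $\lambda$. As $F(\lambda)$ is real and $\re F'\ge1$, we get $\im\lambda=O(1/\nu)$. Since $A<2$ and $I(\mu_c)=0$, it follows that $|F|\le1/\mu_c+o(1)<\pi$, which is impossible. So $p\ne0$, and $D_0=0$ by \eqref{fr}.

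It remains to put $\rho_\nu=1-B(-i\delta)e^{2i\lambda I}/T$. This is $O(1/|\lambda|)$ by Proposition \ref{stokes}. For $m_1\le|m|<m_c$ we use here that $B(-i\delta)=1+O(1/|\lambda|)$, because $J$ is continuous and positive on $]0,\mu_c]$.
\end{proof}

\subsection{Distribution of resonances}

\begin{proof}[Proof of Theorem \ref{main2}]
The list of resonances, their simplicity and \eqref{real} follow from \eqref{symD}, Lemma \ref{apriori} and Propositions \ref{exist} and \ref{complete}. The finitely many pairs with $\ell<\ell_0$ affect only the constants.

For \eqref{imag} we evaluate $\tau(\lambda_*)$ in \eqref{sol}. We have $|\lambda_*-\ell|=O(1/(1+\delta))$. Between $\ell$ and $\lambda_*$ we have $m_c-m\ge c/\ell$, so Lemma \ref{actions} gives
$$
\partial_\lambda\delta=(J-\mu J')/\pi=O(m\ln\ell)=O(\delta\ln\ell/\ell).
$$
Therefore
\begin{equation}\label{shift}
\delta(\lambda_*)-\delta=O\Big(\frac\delta{1+\delta}\,\frac{\ln\ell}\ell\Big).
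\end{equation}
The logarithmic derivative of $\ln(1-e^{-2\pi\delta})$ is $O(1+1/\delta)$. So a change of $\delta$ of the size \eqref{shift} multiplies this function by $1+O(\ln\ell/\ell)$.

Suppose that $m\le m_c-\eta_0$ at $\lambda_*$. By Proposition \ref{periods}(i), $\tau(\lambda_*)=e^{-2\pi\tilde\delta}$ with $\tilde\delta-\delta(\lambda_*)=O(\delta/\ell^2)$, which is within the bound \eqref{shift}. Also $k\asymp\ell$, so $g_k=1+O(1/\ell)$. This gives \eqref{imag}.

Otherwise $\nu\asymp\ell\asymp\delta$, and at $\lambda_*$ both $n$ and $\tilde n$ equal $k+\frac12+O(1/\ell)$. Proposition \ref{bottom} and \eqref{shift} give $\tau(\lambda_*)=g_ke^{-2\pi\delta}(1+O(\ln\ell/\ell))$. This is exponentially small, and \eqref{imag} follows again.
\end{proof}

\begin{proof}[Proof of Corollary \ref{free}]
The reflected resonances correspond to $-\overline{\lambda_{k\nu}}$, so it is enough to consider $\lambda_{k\nu}$. If $\delta\ge1$, then $\im\lambda_{k\nu}=O(1)$. If $\delta\le1$, then $g_k$ and $\frac34A(\mu)$ are $1+O(\ln\ell/\ell)$, and $2\pi\delta=\frac{\pi\nu^2}{2\ell}(1+O(1/\ell))$. By \eqref{imag},
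$$
\im\lambda_{k\nu}=\tfrac38\ln\big(1-e^{-\pi\nu^2/(2\ell)}\big)+o(1).
$$
The main term is smallest for $\nu=\frac12$, where it equals $-\frac38\ln\frac{8\ell}\pi+o(1)$.
\end{proof}

\subsection{Weyl law}
As for completely integrable self-adjoint operators \cite{cdv77}, the count reduces to a lattice point problem. We use van der Corput's estimate \cite[Chapter 2]{kr}: if $f$ is a real $C^2$ function on an interval of length $L\ge1$, with $\Lambda\le|f''|\le C\Lambda$, then
\begin{equation}\label{vdc}
\sum_j\big(f(j)-\lfloor f(j)\rfloor-\tfrac12\big)=O\big(L\Lambda^{1/3}+\Lambda^{-1/2}\big).
\end{equation}
The sum is over the integers in the interval, and the constant depends only on $C$.

\begin{proof}[Proof of Theorem \ref{main3}]
Let $R=r^{3/2}/h$, which we may assume large. The reflection and the sign of $\nu$ give $N(r)=4\,\#\{(k,\nu);\ |\lambda_{k\nu}|\le R\}$. By Theorem \ref{main2},
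$$
|\lambda_{k\nu}|-\ell=O\big((1+\nu^2/\ell)^{-1}+\ell^{-1}\ln^2\ell\big).
$$
This is always $O(1)$, and it is $O(R^{-1/3})$ if $\nu>R^{2/3}$ and $\ell\asymp R$. For each $\nu$ the $\ell_{k\nu}$ are at least $\pi$ apart. With $M(R)=\#\{(k,\nu);\ \ell_{k\nu}\le R\}$ we obtain
$$
M(R-CR^{-1/3})-CR^{2/3}\le\tfrac14N(r)\le M(R+CR^{-1/3})+CR^{2/3}.
$$
Put $f(\nu)=RI(\nu/R)/\pi$. Then $M(R)=\sum_{\nu<\mu_cR}\lfloor f(\nu)+\frac12\rfloor$. Since $f'$ is bounded and monotone, the midpoint rule and Lemma \ref{actions} give
$$
\sum_{\nu<\mu_cR}f(\nu)=\int_0^{\mu_cR}f\,d\nu+O(1)=\frac{R^2}{24}+O(1).
$$
On the range $2^{-j}\mu_cR\le\nu<2^{1-j}\mu_cR$, $j\ge1$, we have $|f''|\asymp j/R$. By \eqref{vdc}, the rounding errors in this range sum to $O(2^{-j}j^{1/3}R^{2/3}+R^{1/2})$. There are $O(\ln R)$ ranges, so $M(R)=R^2/24+O(R^{2/3})$. Hence $N(r)=R^2/6+O(R^{2/3})$.
\end{proof}

\appendix
\section{The action integrals}\label{app}

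Recall that $U=y^3-y$ and $m=\mu^2$. For every $\mu>0$ let $y_2>1$ solve $U=\mu$, and define the real analytic function
$$
K(\mu)=y_2-\frac{y_2^3}3+\int_{y_2}^\infty\big(\sqrt{U^2-m}-U\big)\frac{dy}y .
$$
For $0<\mu<\mu_c$ all six zeros of $m-U^2$ are real. Let $\Phi_0$ be the branch of $\sqrt{m-U^2}$ in the right half-plane, cut along $[0,y_0]\cup[y_1,y_2]$, with $\Phi_0\sim iU$ at infinity. Its boundary values from above on $]y_2,\infty[$, $]y_1,y_2[$, $]y_0,y_1[$ and $]0,y_0[$ are positive multiples of $i$, $-1$, $-i$ and $1$, respectively. It is positive on $i\R^+$. In the right half-plane cut along $[0,y_2]$ put
$$
Z(y)=i\Big(\frac{y^3}3-y\Big)+\int_\infty^y(\Phi_0-iU)\frac{dy}y,
$$
so that $Z'=\Phi_0/y$ and $Z(y_2)=-iK$.

\begin{lem}\label{actions}
\begin{enumerate}
\item[(i)] $I=K-\frac\pi2\mu$ on $]0,\mu_c]$. This continues $I$ to all $\mu>0$.
\item[(ii)] $J$ and $K_0=K-\frac J{2\pi}\ln m$ are holomorphic in $m$ near $0$, with $J=\frac\pi4m+O(m^2)$ and $K_0(0)=\frac23$. The function $J-\frac I{2\pi}\ln(m_c-m)$ is holomorphic near $m_c$.
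\item[(iii)] For $\mu>0$ one has $-\frac{2\pi}3<I'<-\frac\pi2$, $I''<0$ and $A>\frac43$. On $]0,\mu_c]$ one has $A<2$ and $|I''|\asymp\ln(1/\mu)$.
\item[(iv)] $\int_0^{\mu_c}I\,d\mu=\pi/24$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Follow $Z$ from $y_2$ along the upper side of the real axis, and then along a small quarter circle to $i\R^+$. Its imaginary part increases by $I$ on $[y_0,y_1]$ and, in the limit, by $\pi\mu/2$ on the circle. Since $Z$ is real on $i\R^+$, we get $-K+I+\pi\mu/2=0$.

(ii) Let $\chi$ be holomorphic near $|t|\le a$. For small $b>0$ put
$$
X(b)=\int_b^a\sqrt{t^2-b^2}\,\chi(t)\,dt,\qquad Y(b)=\int_{-b}^b\sqrt{b^2-t^2}\,\chi(t)\,dt .
$$
Then $Y=\frac\pi2\chi(0)b^2+O(b^4)$ is holomorphic in $b^2$. When $b$ turns into $e^{i\pi}b$, the integral $X$ gains $iY$. So $X-\frac Y{2\pi}\ln b^2$ is bounded and single-valued in $b^2$, hence holomorphic at $0$.

Near $y=1$ take $t=U$, $b=\mu$ and $\chi\,dt=dy/y$. Then $\chi(0)=\frac12$, $Y=J$, and $K-X$ is holomorphic in $m$. Near $y=3^{-1/2}$ take $t^2=m_c-U^2$ with $t$ increasing in $y$, $b^2=m_c-m$, and again $\chi\,dt=dy/y$. Then $Y=I$, and $J-X$ is holomorphic in $m$.

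(iii) For $y>1$ we have $dy/y=\varsigma(U)\,dU/U$, where $\varsigma(U)=(y^2-1)/(3y^2-1)$ increases from $0$ to $\frac13$ and has positive derivative. Differentiating $K$ and putting $U=\mu t$,
$$
K'(\mu)=-\int_1^\infty\frac{\varsigma(\mu t)\,dt}{t\sqrt{t^2-1}} .
$$
So $-\pi/6<K'<0$ and $K''<0$, which gives the claims on $I'$ and $I''$. By (ii), $I''=\frac12\ln\mu+O(1)$ as $\mu\to0$. Finally $A'=-2\mu I''>0$, $A(0)=\frac43$, and $A(\mu_c)=-2\mu_cI'(\mu_c)<\frac{4\pi}3\mu_c<2$.

(iv) Integrating first in $\mu$ gives $\frac\pi4\int_0^1y(1-y^2)^2\,dy=\pi/24$.
\end{proof}

\end{document}
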